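\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}_+}
\newcommand{\T}{\mathcal{T}}
\newcommand{\h}{\hat{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Sz}{\mathbb{S}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\z}{\bm{z}}
\newcommand{\kk}{\bm{k}}
\newcommand{\NI}{\noindent}

\begin{document}

\title[Isometric dilations by a reflection]{Isometric dilations in the polydisc by a square root and a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
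Barik, Das, Haria and Sarkar constructed isometric dilations for a class of $n$-tuples of commuting contractions defined by two Szeg\H{o} positivity conditions. We give a short, self-contained proof of their theorem. The two conditions amount to a single Szeg\H{o} condition for an $(n-1)$-tuple of $2\times 2$ operator matrices. The canonical dilation of that tuple, multiplied by one reflection, gives the required isometries. The von Neumann inequality and its refinement to algebraic varieties follow from the same construction.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simple proof of the dilation theorem of Barik, Das, Haria and Sarkar \cite[Theorem 5.3]{BDHS}. Write $\T^n(\clh)$ for the set of $n$-tuples of commuting contractions on a non-zero Hilbert space $\clh$. Three statements about a tuple $T\in\T^n(\clh)$ are at issue.

\smallskip
\NI\textsf{Statement 1 (Dilation):} \textit{$T$ dilates to an explicit tuple of commuting isometries.}

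\smallskip
\NI\textsf{Statement 2 (von Neumann inequality):} \textit{$\|f(T)\|\le \sup_{\D^n}|f|$ for every polynomial $f$.}

\smallskip
\NI\textsf{Statement 3 (Refined inequality):} \textit{In Statement 2, the polydisc can be replaced by an algebraic variety in $\overline{\D}^n$.}

\smallskip
Isometric dilations always exist for $n=1$ and $n=2$, by the theorems of Sz.-Nagy \cite{NF} and And\^o \cite{An}. For $n\ge3$ they need not exist \cite{Par}, and even Statement 2 can fail \cite{V, CD}. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{VV} proved Statement 2 for strict contractions when two of the $(n-1)$-subtuples are Szeg\H{o} positive. For the larger class $\T^n_{p,q}(\clh)$, recalled in Subsection \ref{sub-class}, Statements 1 and 2 were proved in \cite{BDHS}. Statement 3 was obtained there for finite rank tuples, from a second dilation.

The proof of Statement 1 in \cite{BDHS} follows the method of Das, Sarkar and Sarkar \cite{DSS} for pairs. One dilates the tuple in which $T_p$ and $T_q$ are replaced by $T_pT_q$, and must then factor a shift. To do so, one computes the defect of the product in two ways, extends the resulting isometry to a unitary on an enlarged space, builds two unitary colligations, and verifies that their transfer functions have the right intertwining properties. The later constructions of Sau \cite{Sau} and of Barik and Das \cite{BD} also rest on this defect identity and this unitary extension.

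We use none of these steps. Instead of the product, we dilate a square root of it. On $\clh\oplus\clh$ put
\[
X_p=\begin{bmatrix}0&T_p\\ T_q&0\end{bmatrix},\qquad
\sigma=\begin{bmatrix}0&I\\ I&0\end{bmatrix}.
\]
Then $X_p\sigma=T_p\oplus T_q$ and $\sigma X_p=T_q\oplus T_p$, and the relation $T_pT_q=T_qT_p$ says that $\sigma$ commutes with $X_p^2$. If an isometry $W$ dilates $X_p$, then $\sigma$ lifts to a reflection $\Sigma$ commuting with $W^2$. The isometries $W\Sigma$ and $\Sigma W$ dilate $X_p\sigma$ and $\sigma X_p$, and they commute because
\[
(W\Sigma)(\Sigma W)=W^2=\Sigma W^2\Sigma=(\Sigma W)(W\Sigma).
\]
The two positivity conditions are exactly what is needed to carry the other $n-2$ operators along. Neither And\^o's theorem nor the commutant lifting theorem is assumed. Indeed, the argument just given proves the former.

The ingredients are classical. The canonical dilation is due to Curto and Vasilescu \cite{CV} and M\"uller and Vasilescu \cite{MV}. Off-diagonal matrices are a standard device. Lemma \ref{reflection} is an elementary instance of the familiar principle that doubly commuting operators lift to a dilation (compare \cite{Ar} and \cite[Lemma 2.1]{BD}). Pairs of isometries whose product is a shift go back to Berger, Coburn and Lebow \cite{BCL}. Our contribution is the passage to $X_p$ and the pair $(W\Sigma,\Sigma W)$, which we have not seen elsewhere.

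Section 2 contains the definitions and the canonical dilation. Section 3 proves the dilation theorem. Section 4, which is not needed for that proof, deduces Statements 2 and 3.

\section{Definitions and Examples}

We use the multi-index notation $T^{\kk}=T_1^{k_1}\cdots T_d^{k_d}$ and $\z^{\kk}=z_1^{k_1}\cdots z_d^{k_d}$ for $\kk\in\Z^d$, and write $\Tor$ for the unit circle. A \textit{reflection} is a self-adjoint unitary operator.

\subsection{Dilations of commuting tuples}

A tuple $Y\in\T^d(\cll)$ \textit{dilates} to commuting isometries $W=(W_1,\dots,W_d)$ on $\clk$, \textit{via} an isometry $\Gamma:\cll\to\clk$, if $\Gamma Y_i^*=W_i^*\Gamma$ for all $i$. The tuple $W$ is \textit{doubly commuting} if also $W_i^*W_j=W_jW_i^*$ for $i\ne j$. The basic example is the tuple of shifts $(M_{z_1},\dots,M_{z_d})$ on the Hardy space $H^2_{\cle}(\D^d)$ of power series with square summable coefficients in a Hilbert space $\cle$. An operator-valued function $\Phi$ is \textit{inner} if the multiplication operator $M_\Phi$ is an isometry.

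\subsection{Hardy space and the canonical dilation}

For $Y\in\T^d(\cll)$, the maps $C_i(A)=Y_iAY_i^*$ on $\clb(\cll)$ commute. Set
\[
\Sz_d^{-1}(Y,Y^*)=\Big(\prod_{i=1}^d(\mathrm{id}-C_i)\Big)(I)
=\sum_{\kk\in\{0,1\}^d}(-1)^{|\kk|}Y^{\kk}Y^{*\kk}.
\]
We write $Y\in\Sz_d(\cll)$ when this operator is positive. In that case $D_Y$ denotes its square root and $\cld_Y=\overline{\mathrm{ran}}\,D_Y$. We call $Y$ \textit{pure} if $Y_i^{*m}\to0$ strongly for each $i$. The next result is from \cite{CV, MV}, and we include its proof.

\begin{thm}\label{canonical}
A pure tuple $Y\in\Sz_d(\cll)$ dilates to the shifts on $H^2_{\cld_Y}(\D^d)$ via
\[
(\Gamma_Y g)(\z)=\sum_{\kk\in\Z^d}\z^{\kk}D_YY^{*\kk}g\qquad(g\in\cll).
\]
\end{thm}

\begin{proof}
By telescoping and purity,
\[
\sum_{0\le k_1,\dots,k_d<m}Y^{\kk}D_Y^2Y^{*\kk}
=\Big(\prod_{i=1}^d(\mathrm{id}-C_i^m)\Big)(I)\longrightarrow I
\]
strongly, so $\Gamma_Y$ is an isometry. Comparing coefficients gives $\Gamma_YY_i^*=M_{z_i}^*\Gamma_Y$.
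\end{proof}

\subsection{The class $\T^n_{p,q}(\clh)$}\label{sub-class}

Fix $n\ge3$ and $1\le p<q\le n$. For $T\in\T^n(\clh)$, let $\h_i$ be the tuple $T$ with $T_i$ deleted. The class introduced in \cite{BDHS} is
\[
\T^n_{p,q}(\clh)=\{T\in\T^n(\clh):\ \h_p,\h_q\in\Sz_{n-1}(\clh)\text{ and }\h_p\text{ is pure}\}.
\]
It contains the strict contractions of \cite{VV} and every pure doubly commuting tuple. A member of this class has \textit{finite rank} if $\cld_{\h_p}$ and $\cld_{\h_q}$ are finite dimensional.

\section{Dilations for tuples in $\T^n_{p,q}(\clh)$}

Given $T\in\T^n(\clh)$, define $X\in\T^{n-1}(\clh\oplus\clh)$ by
\begin{equation}\label{X}
X_p=\begin{bmatrix}0&T_p\\ T_q&0\end{bmatrix},\qquad
X_i=\begin{cases}T_i\oplus T_i&\text{if }1\le i<q,\ i\ne p,\\
T_{i+1}\oplus T_{i+1}&\text{if }q\le i\le n-1.\end{cases}
\end{equation}
With $\sigma(g,h)=(h,g)$, we have
\begin{equation}\label{alg}
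X_p^2=T_pT_q\oplus T_pT_q,\qquad
\sigma X_p^*=T_p^*\oplus T_q^*,\qquad
X_p^*\sigma=T_q^*\oplus T_p^*.
\end{equation}
The first lemma merges the two positivity conditions into one.

\begin{lemma}\label{fold}
If $T\in\T^n_{p,q}(\clh)$, then $X$ is a pure tuple in $\Sz_{n-1}(\clh\oplus\clh)$, and $D_X=D_{\h_q}\oplus D_{\h_p}$.
\end{lemma}

\begin{proof}
Let $S$ be the tuple $T$ with $T_p$ and $T_q$ deleted, and let $\Delta=\Sz_{n-2}^{-1}(S,S^*)$. Then
\begin{align*}
\Sz_{n-1}^{-1}(X,X^*)&=(\Delta\oplus\Delta)-X_p(\Delta\oplus\Delta)X_p^*\\
&=(\Delta-T_p\Delta T_p^*)\oplus(\Delta-T_q\Delta T_q^*)
=D_{\h_q}^2\oplus D_{\h_p}^2.
\end{align*}
Since $T_q$ is pure, \eqref{alg} shows that $X_p^2$ is pure, and hence so is the contraction $X_p$. The other $X_i$ are pure because $S$ is.
\end{proof}

The second lemma lifts reflections.

\begin{lemma}\label{reflection}
Let $Y\in\T^d(\cll)$ dilate via $\Gamma$ to doubly commuting isometries $W$ on $\clk$, and let $\sigma$ be a reflection commuting with every $Y_i$. Then there is a reflection $\Sigma$ on $\clk$ that commutes with every $W_i$ and satisfies $\Sigma\Gamma=\Gamma\sigma$.
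\end{lemma}

\begin{proof}
The eigenspaces $\cll_\pm=\ker(\sigma\mp I)$ reduce each $Y_i$. Put
\[
\cln=\overline{\mathrm{span}}\{W^{\kk}\Gamma g:\ \kk\in\Z^d,\ g\in\cll_-\},
\qquad \Sigma=I-2P_{\cln}.
\]
Clearly $W_i\cln\subseteq\cln$. Also $W_i^*\cln\subseteq\cln$, since $W_i^*W^{\kk}\Gamma g$ equals $W^{\kk-\bm{e}_i}\Gamma g$ when $k_i\geq1$, and equals $W^{\kk}\Gamma Y_i^*g$ when $k_i=0$. Hence $\Sigma$ commutes with $W_i$. For $g\in\cll_-$ and $h\in\cll_+$,
\[
\langle W^{\kk}\Gamma g,\Gamma h\rangle=\langle g,Y^{*\kk}h\rangle=0.
\]
Thus $\Gamma\cll_+\perp\cln$ and $\Gamma\cll_-\subseteq\cln$, which gives $\Sigma\Gamma=\Gamma\sigma$.
\end{proof}

We can now prove the main theorem, \cite[Theorem 5.3]{BDHS}.

\begin{thm}\label{main}
For every $T\in\T^n_{p,q}(\clh)$ there are a Hilbert space $\cle$, an isometry $\Pi:\clh\to H^2_{\cle}(\D^{n-1})$, and $\clb(\cle)$-valued inner polynomials $\Phi_p,\Phi_q$ in the variable $z_p$, of degree at most one, such that
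\[
\Phi_p(\z)\Phi_q(\z)=\Phi_q(\z)\Phi_p(\z)=z_pI_{\cle}\qquad(\z\in\D^{n-1})
\]
and
\[
\Pi T_i^*=\begin{cases}
M_{z_i}^*\Pi&\text{if }1\le i<q,\ i\ne p,\\
M_{\Phi_i}^*\Pi&\text{if }i=p,q,\\
M_{z_{i-1}}^*\Pi&\text{if }q<i\le n.
\end{cases}
\]
Thus $T$ dilates to the commuting isometries
\[
(M_{z_1},\dots,M_{z_{p-1}},M_{\Phi_p},M_{z_{p+1}},\dots,M_{z_{q-1}},M_{\Phi_q},M_{z_q},\dots,M_{z_{n-1}}).
\]
\end{thm}

\begin{proof}
By Lemma \ref{fold} and Theorem \ref{canonical}, $X$ dilates to the shifts on $H^2_{\cld_X}(\D^{n-1})$. Put $\cle=\cld_X\oplus\cld_X$. Separating even and odd powers of $z_p$, we identify $(f_0,f_1)\in H^2_{\cle}(\D^{n-1})$ with
\[
f_0(z_1,\dots,z_p^2,\dots,z_{n-1})+z_pf_1(z_1,\dots,z_p^2,\dots,z_{n-1})\in H^2_{\cld_X}(\D^{n-1}).
\]
This identification is unitary. It preserves $M_{z_i}$ for $i\ne p$, and turns the $p$-th shift of $H^2_{\cld_X}(\D^{n-1})$ into $M_\Theta$, where
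\[
\Theta(\z)=\begin{bmatrix}0&z_pI\\ I&0\end{bmatrix},\qquad \Theta(\z)^2=z_pI_{\cle}.
\]
So $\Gamma_X$ becomes an isometry $\Gamma:\clh\oplus\clh\to H^2_{\cle}(\D^{n-1})$ with
\begin{equation}\label{inter}
\Gamma X_p^*=M_\Theta^*\Gamma,\qquad \Gamma X_i^*=M_{z_i}^*\Gamma\quad(i\ne p).
\end{equation}
In particular, $(X_1,\dots,X_p^2,\dots,X_{n-1})$ dilates via $\Gamma$ to the shifts on $H^2_{\cle}(\D^{n-1})$. Each entry of this tuple has the form $A\oplus A$, and so commutes with $\sigma$. Lemma \ref{reflection} gives a reflection $\Sigma$, commuting with the shifts, such that $\Sigma\Gamma=\Gamma\sigma$. Being self-adjoint, $\Sigma$ preserves the space of constants $\bigcap_i\ker M_{z_i}^*=\cle$. It is therefore multiplication by the constant reflection $U=\Sigma|_{\cle}$. Define
\[
\Phi_p=\Theta U,\qquad \Phi_q=U\Theta,\qquad \Pi h=\Gamma(h,0).
\]
The polynomials $\Phi_p$ and $\Phi_q$ have degree at most one in $z_p$. They are unitary when $|z_p|=1$, hence inner, and
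\[
\Phi_p\Phi_q=\Theta^2=z_pI_{\cle}=U\Theta^2U=\Phi_q\Phi_p.
\]
Finally, by \eqref{inter} and \eqref{alg},
\begin{align*}
M_{\Phi_p}^*\Gamma&=\Sigma M_\Theta^*\Gamma=\Gamma\sigma X_p^*=\Gamma(T_p^*\oplus T_q^*),\\
M_{\Phi_q}^*\Gamma&=M_\Theta^*\Sigma\Gamma=\Gamma X_p^*\sigma=\Gamma(T_q^*\oplus T_p^*).
\end{align*}
Apply these two identities, and \eqref{inter} for $i\ne p$, to the vector $(h,0)$.
\end{proof}

We add three remarks on the construction.

\smallskip
\NI\textsf{Remark 1:} The dilation is explicit and involves no choices. Here $\cle=\cld_{\h_q}\oplus\cld_{\h_p}\oplus\cld_{\h_q}\oplus\cld_{\h_p}$. The constant term of $\Gamma g$ is $(D_Xg,D_XX_p^*g)$, so $U=I-2P_{\clf}$, where $\clf$ is the closure of
\[
\{(D_{\h_q}h,\,-D_{\h_p}h,\,-D_{\h_q}T_q^*h,\,D_{\h_p}T_p^*h):h\in\clh\}.
\]
If $R$ is the tuple $\h_q$ with $T_p$ replaced by $T_pT_q$, then
\[
(\Pi h)(\z)=\sum_{\kk\in\Z^{n-1}}\z^{\kk}\,(D_{\h_q}R^{*\kk}h,\,0,\,0,\,D_{\h_p}T_p^*R^{*\kk}h).
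\]
In particular, $\cle$ is finite dimensional when $T$ has finite rank, although its dimension is twice that of $\cld_{\h_q}\oplus\cld_{\h_p}$.

\smallskip
\NI\textsf{Remark 2:} Purity of $T_q$ served only to make $T_pT_q$ pure. Theorem \ref{main} thus holds whenever $\h_p,\h_q\in\Sz_{n-1}(\clh)$ and $R$ is pure.

\smallskip
\NI\textsf{Remark 3:} Let $T\in\T^n(\clh)$ with $n\ge2$, and suppose only that $X$ dilates to some doubly commuting isometries $W$. Lemma \ref{reflection}, applied to $(W_1,\dots,W_p^2,\dots,W_{n-1})$, gives a reflection $\Sigma$. As above, $W_p\Sigma$, $\Sigma W_p$ and the $W_i$ with $i\ne p$ form an isometric dilation of $T$. For $n=2$, such a $W$ exists by Sz.-Nagy's theorem, and we obtain And\^o's theorem. For general $n$, such a $W$ exists when $X$ is Brehmer positive, meaning that all its subtuples are Szeg\H{o} positive \cite{GS, Tim}. By the computation in Lemma \ref{fold}, this holds when $\h_p$ and $\h_q$ are Brehmer positive. We recover the existence of isometric dilations for such tuples, proved by Ga\c{s}par and Suciu \cite{GS} for $n=3$ and by Barik and Das \cite{BD} in general.

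\section{von Neumann inequality for tuples in $\T^n_{p,q}(\clh)$}

Here we deduce \cite[Theorems 5.4 and 4.2]{BDHS} from Theorem \ref{main}. The passage from a matrix inner function to a variety follows the ideas of Agler and McCarthy \cite{AM}, Das and Sarkar \cite{DS}, and \cite[Section 5]{DSS}.

After reordering, we may take $p=1$ and $q=2$. Write $\Phi_1(\z)=\Phi(z_1)$ and $\Phi_2(\z)=\Psi(z_1)$. For a polynomial $f$ in $n$ variables, Theorem \ref{main} exhibits $f(T)$ as a compression of a multiplication operator, whence
\begin{equation}\label{sup}
\|f(T)\|\le\sup_{w\in\Tor,\ \zeta\in\Tor^{n-2}}\|f(\Phi(w),\Psi(w),\zeta)\|.
\end{equation}
For $w\in\Tor$, the operators $\Phi(w)$ and $\Psi(w)=w\Phi(w)^{-1}$ are commuting unitaries. The spectral theorem now gives Statement 2.

\begin{thm}
If $T\in\T^n_{p,q}(\clh)$, then $\|f(T)\|\le\sup_{\D^n}|f|$ for every $f\in\Comp[z_1,\dots,z_n]$.
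\end{thm}

A \textit{distinguished variety} is a non-empty set $V'\subseteq\D^2$ that is the zero set in $\D^2$ of a polynomial and satisfies $\overline{V'}\cap\partial\D^2\subseteq\Tor^2$.

\begin{thm}
Let $T\in\T^n_{1,2}(\clh)$ have finite rank. Then there is a proper algebraic variety $V$ in $\overline{\D}^n$ such that $\|f(T)\|\le\sup_V|f|$ for every polynomial $f$. If $T_1$ is pure, the inequality holds with $V=V'\times\D^{n-2}$ for a distinguished variety $V'$.
\end{thm}

\begin{proof}
By Remark 1, $\dim\cle<\infty$. Let $Z\subseteq\Comp^2$ be the zero set of
\[
\xi(\lambda,\mu)=\det(\Phi(\lambda\mu)-\lambda I).
\]
This polynomial is non-zero, as one sees by setting $\mu=0$. Diagonalizing the unitary $\Phi(w)$ in \eqref{sup} gives
\begin{equation}\label{Z}
\|f(T)\|\le\sup\{|f(\lambda,\mu,\zeta)|:(\lambda,\mu)\in Z\cap\Tor^2,\ \zeta\in\Tor^{n-2}\},
\end{equation}
which proves the first assertion.

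Now let $T_1$ be pure. Suppose that $\Phi(w_0)\eta=\lambda\eta$ with $w_0\in\D$, $|\lambda|=1$ and $\|\eta\|=1$. By the maximum principle, $\langle\Phi(w)\eta,\eta\rangle=\lambda$ throughout $\overline{\D}$. Since $\Phi(w)$ is a contraction, $\Phi(w)\eta=\lambda\eta$ and $\Comp\eta$ reduces $\Phi(w)$. It then reduces $\Psi(w)=w\Phi(w)^{-1}$ for $w\neq0$, and by continuity for $w=0$. Moreover,
\[
|\langle\Pi h,\z^{\kk}\eta\rangle|=|\langle\Pi T_1^{*m}h,\z^{\kk}\eta\rangle|\longrightarrow0\qquad(m\to\infty),
\]
so $\Pi h$ takes values in $\cle\ominus\Comp\eta$. We may therefore replace $\cle$ by this smaller space. The same argument applies to $\Psi$, because $T_2$ is pure. After finitely many steps, all eigenvalues of $\Phi(w)$ and $\Psi(w)$ lie in $\D$ whenever $w\in\D$.

Form $\xi$ and $Z$ on the reduced space, for which \eqref{Z} still holds. Write $\xi=\lambda^r\xi_0$ with $\xi_0$ not divisible by $\lambda$, and let $V'$ be the zero set of $\xi_0$ in $\D^2$. We shall use twice that if $\lambda\ne0$ is an eigenvalue of $\Phi(w)$, then $w/\lambda$ is an eigenvalue of $\Psi(w)$.

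Given $(\lambda,\mu)\in Z\cap\Tor^2$, choose $w_j\in\D$ tending to $\lambda\mu$, and non-zero eigenvalues $\lambda_j$ of $\Phi(w_j)$ tending to $\lambda$. The points $(\lambda_j,w_j/\lambda_j)$ lie in $V'$ and tend to $(\lambda,\mu)$. Thus $V'$ is non-empty, and \eqref{Z} gives the inequality on $V'\times\D^{n-2}$.

Finally, let $(\lambda,\mu)\in\overline{V'}\cap\partial\D^2$. Only finitely many points of $V'$ have first coordinate zero, so $(\lambda,\mu)$ is a limit of points of $V'$ with non-zero first coordinate. By continuity of determinants, $\lambda$ is an eigenvalue of $\Phi(\lambda\mu)$ and $\mu$ is an eigenvalue of $\Psi(\lambda\mu)$. One of them is unimodular, so $\lambda\mu\notin\D$. Hence $(\lambda,\mu)\in\Tor^2$, and $V'$ is distinguished.
\end{proof}

\end{document}
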